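# Programmable Optical Lattices with Eigenstates Accurate to Any Order in the Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing schemes program a tight-binding model into an optical lattice by numerically fitting its onsite energies and nearest-neighbor tunnelings. This leaves an error of second order in the tunneling $J$. We give a construction that controls the whole band Hamiltonian, with proofs that are uniform in the system size and retain all higher bands. For every chain with bounded disorder, every $N\ge1$ and a sufficiently deep lattice, we construct a weak band-limited potential for which the lowest band equals a fixed increasing function of the target, up to an error $o(J^{N+1})$. The target's eigenstates are thus reproduced to any order, and the potential is found by a geometrically convergent iteration. We also prove that the distortion of the energy axis is unavoidable in the lowest band: for a static potential of any period, the error in simulating a uniform chain is at least of order $J^2/\ln(1/J)$. An excited band of a two-color lattice escapes this bound and realizes every such target itself with error $o(J^3)$.

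---

Cold atoms in optical lattices are a leading platform for simulating lattice models [1]. The atoms move in a continuous potential, so the lattice model is only an approximation, and the corrections can change the physics. A bichromatic lattice, for example, has a mobility edge [2,3] that is absent from the Aubry-André (AA) model [4] it is meant to simulate.

Qiu, Zou, Qi and Li [5] proposed to correct such errors with a programmable potential. They extract the lattice model by a Wegner flow and fit its onsite energies and nearest-neighbor tunnelings by gradient descent. Numerical inversion has since been extended to two-dimensional tweezer arrays and to interactions [6,7]. These schemes come with no proof of solvability or convergence. They also leave the next-nearest-neighbor tunneling, which appears at second order in $J$ even in a clean lattice [8]. That coupling has been tuned to zero in uniform zigzag waveguide arrays [9], and rigorous reductions of given continuum models establish the tight-binding limit at leading order [10,11]. To our knowledge, no static construction for general disordered chains removes the second-order error.

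Here we remove it from the eigenstates to every order (Theorem 1). We then determine, up to a double logarithm, the best precision with which a lowest band can reproduce the Hamiltonian itself (Theorem 2), and gain a full power of $J$ over that limit in an excited band (Theorem 3). We build on three earlier ideas. A one-dimensional Schrödinger equation reduces exactly to an energy-dependent three-term recurrence [12,13]. On equilateral quantum graphs, a special form of this recurrence makes the continuum operator unitarily equivalent to a function of a discrete one [14]. Finally, pseudopotentials are made accurate by matching energy derivatives [15]. We show that such matching can force the special form on a smooth potential, for an arbitrary target.

## Results

**Theory setup.** We set $\hbar^2/2m$ and the lattice constant to one, so the lattice light has wavenumber $k=\pi$. With a primary depth $V_p=\lambda^2$ and a programmable potential $V_D$, the Hamiltonian is

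$$H=-\frac{d^2}{dx^2}+\lambda^2\sin^2\pi x+V_D(x).\tag{1}$$

Let $\Delta(E)$ be the trace of the one-period transfer matrix of the primary lattice, and $E_0$ its lowest zero. Define

$$J=-1/\Delta'(E_0),\qquad g(E)=-J\Delta(E),\qquad F=g^{-1}\ \text{with } F(0)=E_0 .\tag{2}$$

The lowest Bloch band of the primary lattice is then $F(-2J\cos p)$. Thus $J$ is its tunneling, and $\ln(1/J)$ is of order $\lambda$. The function $F$ is increasing and does not depend on the target.

The target is any chain

$$H^\star=\sum_n\epsilon_n|n\rangle\langle n|-\sum_nJ_n\big(|n\rangle\langle n+1|+\text{h.c.}\big),\qquad |\epsilon_n|\le RJ,\quad |\ln (J_n/J)|\le R .\tag{3}$$

The constant $R$ is arbitrary, so the disorder need not be weak.

An orthonormal basis $w_n=U|n\rangle$ of a band defines its exact lattice Hamiltonian $H_{\rm eff}=U^\dagger HU$, which includes tunnelings of all ranges. We measure operators in the norm

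$$\|X\|=\sup_\zeta\|e^{\zeta}Xe^{-\zeta}\|_{\rm op},\tag{4}$$

where $\zeta(x)$ runs over bounded real functions with $|\zeta'|\le3$ and acts on lattice vectors through its values at the sites. This norm is submultiplicative and invariant under adjoints. It dominates the operator norm and is comparable to it for operators of fixed finite range. It also controls locality, since $|X_{nm}|\le\|X\|e^{-3|n-m|}$. Likewise, $\|U\|<\infty$ makes $w_n$ exponentially localized at site $n$.

**Theorem 1.** *Fix an integer $N\ge1$ and $R>0$. There are constants $C$ and $\lambda_0$, depending only on $N$ and $R$, such that for $\lambda\ge\lambda_0$ every target (3) admits a real potential $V_D$ with the following properties.*

*(i) It contains no wavenumber above $4Nk$, obeys $|V_D|\le C\sqrt{V_p}$, and has zero slope at every site.*

*(ii) The lowest band of $H$ is isolated and has an orthonormal basis with $\|U\|\le C$ and*

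$$\|H_{\rm eff}-F(H^\star)\|\le CJ\eta,\qquad \eta=(J/V_p)^N\ln V_p .\tag{5}$$

*(iii) An explicit iteration started from $V_D=0$ gives $V_D$ with uniform error at most $C\lambda2^{-m}$ after $m$ steps.*

The operator $F(H^\star)$ has exactly the eigenstates of $H^\star$, in the same order. The construction commutes with lattice translations, so a periodic target gives the same result on a ring of any size $L$. For $N=1$, the bandwidth $4k$ is that of the ansatz in Ref. [5].

The construction has two steps (see Methods). First, sampling a solution of $H\psi=E\psi$ at the wells gives an exact nearest-neighbor recurrence, with well energies $e_n$ and energy-dependent tunnelings $\tau_n(E)$. All long-range terms of $H_{\rm eff}$ are encoded in this energy dependence.

Second, we prescribe each $e_n$ and the first $N$ Taylor coefficients of each $\ln\tau_n(E)$ by choosing

$$V_D(x)=\lambda\sin^{2N}(\pi x)\sum_{n}\sum_{j=0}^{N-1}a_{nj}\,\chi_j(x-n)+B\lambda^{1-N}\sum_nb_n\,\sigma(x-n).\tag{6}$$

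Here $\sigma(x)=(\sin\pi x/\pi x)^2$, $B$ is a constant, and the $\chi_j$ are fixed band-limited functions. They are designed so that $a_{nj}$ acts mainly on the $j$th coefficient of bond $n$. The iteration corrects each parameter by the residual of its own condition. On a ring, one step consists of $O(L)$ independent one- or two-cell problems and $N+1$ convolutions. It costs $O(L\log L)$ at fixed depth and numerical accuracy.

At the fixed point, and for $|E-E_0|\le2$, the Schrödinger equation is exactly equivalent to

$$\epsilon_nc_n-J_ne^{r_n(E)}c_{n+1}-J_{n-1}e^{r_{n-1}(E)}c_{n-1}=g(E)\,c_n,\qquad |r_n(E)|\le C\Big|\frac{E-E_0}{V_p}\Big|^N\ln V_p.\tag{7}$$

Here $c_n=D_n(E)\psi(n)$, with factors $D_n$ of uniformly comparable size.

**Application to the AA model.** The AA duality is a unitary transformation, so it passes from $H^\star$ to $F(H^\star)$. By Eq. (5), all duality-breaking terms together have relative size $O(\eta)$. If a level of a finite ring is separated from the others by $\gamma$, the Davis-Kahan theorem [16] shows that its eigenvector is reproduced to $O(J\eta/\gamma)$. The same holds for its inverse participation ratio.

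Theorem 1 also solves the problem of fitting matrix elements. Write $F(\epsilon)=E_0+\epsilon+S\epsilon^2+O(\epsilon^3)$, where $1/\lambda\le S\le C\ln\lambda/\lambda$ (see Methods), and let $\mathcal T$ extract the tridiagonal part of a matrix. The map

$$H'\mapsto H^\star-\mathcal T[F(H')-E_0-H']$$

has Lipschitz constant $O(J)$ near $H^\star$, so it has a fixed point $H'=H^\star+O(J^2)$. Programming $H'$ gives $\mathcal TH_{\rm eff}=E_0+H^\star+O(J\eta)$.

This fit, however, reproduces the eigenstates of $H'$, whose onsite energies are

$$\epsilon_n'=\epsilon_n-S(\epsilon_n^2+J_{n-1}^2+J_n^2)+O(J^3).\tag{8}$$

For the AA model, Eq. (8) contains a second harmonic of relative size $SJ$. In our basis, an accurate fit of onsite energies and nearest-neighbor tunnelings therefore still breaks the duality at an order that Eq. (5) eliminates.

**Anderson localization with random hopping.** For $\epsilon_n=0$ and random $J_n$, Eq. (8) shows that the fit generates diagonal disorder. Equation (7) instead has no diagonal disorder at any energy.

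At $E=E_0$ all $r_n$ vanish, so the continuum solutions correspond exactly to the zero-energy solutions of the target. These obey $c_{n+1}=-(J_{n-1}/J_n)c_{n-1}$. For independent, identically distributed $J_n$, the logarithm of the amplitude on each sublattice is an unbiased random walk. The inverse localization length at $E_0$ is therefore exactly zero in the continuum system, as it is at the band center of the target [17].

**The precision limit of the lowest band.** Real-time dynamics is sensitive to the curvature of $F$. The next result shows that no other choice of potential removes this error.

**Theorem 2.** *Let $H=-d^2/dx^2+V$, where $V$ is real, bounded, and has any integer period $L$. Suppose its lowest $L$ Bloch bands have an orthonormal basis with $w_{n+L}(x)=w_n(x-L)$ and $\|U\|<\infty$. Let $H^\star$ be a uniform chain with any onsite energy and any tunneling $J>0$. If $\|H_{\rm eff}-H^\star\|\le\delta J$, then*

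$$\delta\ge c\,\min\Big\{1,\ \frac{J}{\ln(2+1/J)}\Big\},\tag{9}$$

*where $c>0$ is an absolute constant.*

Theorem 1 gives $\|H_{\rm eff}-E_0-H^\star\|\le CJ^2\ln\lambda/\lambda$ for every target. This matches Eq. (9) up to a factor of order $\ln\ln(1/J)$.

**Passing the limit in a two-color lattice.** The curvature of $F$ comes from the levels above the band. A level below the band contributes with the opposite sign. We supply such a level by lowering every second well, and use the remaining wells $x=2m$ as sites.

**Theorem 3.** *For each large $\lambda$ there are $\beta\in(0,\lambda/2)$ and a tunneling scale $J$, with $\ln(1/J)$ of order $\lambda$, such that the following holds once $-\beta\sin^2(\pi x/2)$ is added to Eq. (1). For $\lambda\ge\lambda_0(R)$ and every target (3), there is a potential (6) with $N=2$ for which $H$ has an isolated band with $\|U\|\le C$ and*

$$\|H_{\rm eff}-E_c-H^\star\|\le C\,J^3\,\frac{\ln^2V_p}{V_p}.\tag{10}$$

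*The constant $C$ depends only on $R$, and the offset $E_c$ only on $R$ and $\lambda$.*

Rescaling the site spacing to one changes only constants. A small relative error $\delta$ thus requires $J=O(\delta\ln(1/\delta))$ in any lowest-band scheme, whereas Theorem 3 reaches it with $J$ of order $\sqrt\delta$. Since $1/J$ sets the duration of an experiment, this is a nearly quadratic speedup at equal precision.

## Discussion

We have shown that a weak, band-limited potential can reproduce the eigenstates of any chain (3) to any order in the tunneling, uniformly in the system size. For the Hamiltonian itself, second order is optimal in the lowest band, and third order is attained in an excited band.

The results concern noninteracting atoms in one dimension. Theorems 1 and 3 are asymptotic in the lattice depth. We have not evaluated $C$ or $\lambda_0$, and we make no numerical claim at a particular experimental depth. Orders $N\ge2$ need finer optical resolution than Ref. [5] assumes, and any error in the projected potential adds to our bounds. Collisions could also depopulate the excited band of Theorem 3. Extensions to interacting atoms and to nonseparable two-dimensional models remain open.

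## Methods

Except in the proof of Theorem 2, $\lambda$ is large, the positive constants $c,C$ depend only on $N$ and $R$, and all estimates are uniform in the site index and the target.

**Exact reduction to a tridiagonal problem.** Consider $H=h_0+v$, where $h_0=-d^2/dx^2+\lambda^2\sin^2\pi x$ and $v$ is real. We assume, for a fixed $C_0$, that

$$|v|\le\lambda+C_0\lambda\sin^2\pi x,\qquad E\in\Omega=\{E\in\mathbb C:|E-\pi\lambda|\le4\lambda\}.\tag{11}$$

By the harmonic approximation [18], the lowest Dirichlet eigenvalue of $h_0$ is $(3\pi+o(1))\lambda$ on $[0,1]$ and $(\pi+o(1))\lambda$ on $[-1,1]$. Let $H_{\rm Dir}$ be $H$ with Dirichlet conditions at all integers. Then $H_{\rm Dir}\ge8\lambda$, so its resolvent $G(E)$ is analytic on $\Omega$.

Let $f_n(x;E)$ solve $(H-E)f_n=0$ between the integers, with $f_n(m)=\delta_{nm}$. It is supported in $[n-1,n+1]$. Its kinks define a symmetric tridiagonal matrix $M(E)$ through

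$$(H-E)f_n=\sum_mM_{mn}\,\delta(x-m).$$

The off-diagonal elements are $M_{n,n+1}=-1/s_n$, where $s_n(E)$ is the value at $n+1$ of the solution with value $0$ and slope $1$ at $n$. Write $f$ for the operator with columns $f_n$, and $\Gamma\psi=(\psi(n))_n$. Then

$$(H-E)f=\Gamma^\dagger M,\qquad (H-E)^{-1}=G+fM^{-1}f^{T}.\tag{12}$$

The second identity is Krein's formula [13]. It holds because the bilinear form of $H-E$ does not couple the $f_n$ to functions that vanish at the integers.

Let $e_n$ be the lowest Dirichlet eigenvalue of $H$ on $[n-1,n+1]$, so that $|e_n-\pi\lambda|\le2\lambda$. Its eigenfunction is $f_n(\cdot\,;e_n)$, and hence $M_{nn}(e_n)=0$. Define $Z_n$ and $\tau_n$ by

$$M_{nn}(E)=Z_n(E)(e_n-E),\qquad \tau_n=\frac1{s_n\sqrt{Z_nZ_{n+1}}}.\tag{13}$$

First-order perturbation theory in $v$ gives

$$\delta M_{nn}=\int\delta v\,f_n^2,\qquad \delta\ln s_n=\int_n^{n+1}\delta v\,G(x,x;E)\,dx,\qquad \delta e_n=\langle\delta v\rangle_n,\tag{14}$$

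where $\langle\cdot\rangle_n$ is the average with weight proportional to $f_n(x;e_n)^2$.

**Lemma 1.** *Let $W(x)=\lambda^2\sin^2\pi x+\lambda$ and $\gamma_j=(2j-1)!!/2^{j+1}$. For each fixed $j\ge0$, the following hold uniformly under (11).*

*(a) $|\partial_E^jG(x,x;E)|\le CW(x)^{-j-1/2}$. For fixed noninteger $x$, $\lambda^{2j+1}\partial_E^jG(x,x;E)\to\gamma_j|\sin\pi x|^{-2j-1}$ as $\lambda\to\infty$.*

*(b) $|f_n(x;E)|\le Ce^{-c\sqrt\lambda|x-n|}$ and $e^{c\lambda}\le|s_n|\le e^{C\lambda}$.*

*(c) $c\lambda^{-1/2}\le{\rm Re}\,Z_n\le|Z_n|\le C\lambda^{-1/2}$.*

*Proof.* For $h$ vanishing at the ends of a cell, put $\|h\|_W^2=\int(|h'|^2+W|h|^2)$. Because $\pi+5<3\pi$,

$${\rm Re}\langle h,(H-E)h\rangle\ge(1-C_0/\lambda)\langle h,h_0h\rangle-(\pi+5)\lambda\|h\|_2^2\ge c\|h\|_W^2.\tag{15}$$

We have $|(\sqrt W)'|\le\pi\lambda\le\pi W$. Integrating $(\sqrt W|h|^2)'$ therefore gives $|h(x)|\le CW(x)^{-1/4}\|h\|_W$. The same derivative bound gives $W(y)\le W(x)[1+2\pi\varrho(x,y)]$, where $\varrho(x,y)=|\int_x^y\sqrt W|$.

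We now use a Combes-Thomas argument [19]. Put $h=e^{\alpha\varrho(\cdot,y)}G(\cdot,y)$ and test the equation for $G$ against $e^{2\alpha\varrho}\bar G$. Equation (15) yields $(c-\alpha^2)\|h\|_W^2\le|h(y)|$. For small fixed $\alpha$, the pointwise bound on $h$ then gives

$$|G(x,y;E)|\le C\,[W(x)W(y)]^{-1/4}e^{-\alpha\varrho(x,y)}.\tag{16}$$

The derivative $\partial_E^jG=j!\,G^{j+1}$ is a $j$-fold integral of such kernels. Each intermediate point $y$ contributes $W(y)^{-1/2}dy=W(y)^{-1}d\varrho$. Replacing $W(y)$ by $W(x)$ costs a polynomial in $\varrho$, which the exponentials absorb. This proves the bound in (a), and shows that points at large $\varrho$ contribute uniformly little.

The rescaled kernel $\lambda G(x+\xi/\lambda,x+\xi'/\lambda)$ solves an equation whose potential tends locally uniformly to $s^2$, where $s=|\sin\pi x|$. By Eq. (16) every subsequential limit is bounded, and so equals $e^{-s|\xi-\xi'|}/2s$. Dominated convergence in the $j$-fold integral gives the limit in (a).

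For (b), take a smooth bump $\vartheta_n$ of width $\lambda^{-1/2}$ with $\vartheta_n(n)=1$. Then $(H-E)\vartheta_n=O(\lambda)$ and $f_n=\vartheta_n-G(H-E)\vartheta_n$. Equation (16) gives $|f_n|\le Ce^{-\alpha\varrho(x,n)}$, and $\varrho(x,n)\ge\sqrt\lambda|x-n|$. The lower bound on $|s_n|$ follows from $-1/s_n=\int f_n(H-E)\vartheta_{n+1}$ and $\varrho(n,n+1)\ge2\lambda/\pi$. The upper bound follows from Gronwall's inequality.

For (c), let $u=f_n(\cdot\,;e_n)$. Green's identity and the relation $f_n(E)=u+(E-e_n)G(E)u$ give

$$Z_n(E)=\int u\,f_n(E)=\Big\langle u,\frac{H_{\rm Dir}-e_n}{H_{\rm Dir}-E}\,u\Big\rangle .$$

For $\mu\ge8\lambda$, the ratio $(\mu-e_n)/(\mu-E)$ is bounded and has real part at least $c$. It remains to estimate $\|u\|_2^2$. Part (b) bounds it above by $C\lambda^{-1/2}$. The eigenvalue equation gives $\|u'\|_2^2\le C\lambda\|u\|_2^2$, and $1=u(n)^2\le2\|u\|_2\|u'\|_2$ then bounds it below. ∎

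We will use the identity

$$(\ln\tau_n)'=\int_n^{n+1}G(x,x)\,dx-\tfrac12(\ln Z_nZ_{n+1})'.$$

Over one cell, $\int W^{-1/2}=O(\ln\lambda/\lambda)$, and $\int W^{-j-1/2}=O(\lambda^{-j-1})$ for $j\ge1$. Lemma 1 and Cauchy's estimates therefore give, for $|E-\pi\lambda|\le3\lambda$,

$$(\ln\tau_n)'=O(\ln\lambda/\lambda),\qquad(\ln\tau_n)''=O(\lambda^{-2}),\qquad\lambda(\ln\tau_n)'\to+\infty\ \text{ for real }E.\tag{17}$$

The last statement is Fatou's lemma, applied with $G(x,x)>0$ and $\int_0^1dx/\sin\pi x=\infty$.

**Band-limited control functions.** For $0\le j<N$, let $p_j(x)=\gamma_j\sin^{2N-2j-1}\pi x$ on $[0,1]$ and zero elsewhere. We construct real, rapidly decaying functions $\chi_i$, with wavenumbers at most $2\pi N$, such that

$$\int\chi_i(x-n)\,p_j(x)\,dx=\delta_{ij}\delta_{n0}.\tag{18}$$

Move the origin to the center of the cell, so that the Fourier transforms $\hat p_j$ are real and even. The $p_j$ form a basis for the span of $\cos(2r+1)\pi x$, $0\le r<N$, on that cell. A nonzero combination therefore has the transform

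$$\Pi(\xi^2)\,\frac{\cos(\xi/2)}{\prod_{r<N}[(2r+1)^2\pi^2-\xi^2]},$$

where $\Pi$ is a nonzero polynomial of degree less than $N$. The fraction has no zero in $[0,2\pi N)$. The transform thus has at most $N-1$ zeros there, while each class $\xi+2\pi\mathbb Z$ has $N$ points there.

Choose a smooth even function $\theta$ that is positive on $|\xi|<2\pi N$ and zero elsewhere. By this count, the periodic matrix

$$\mathcal G_{ij}(\xi)=\sum_m(\theta\hat p_i\hat p_j)(\xi+2\pi m)$$

is positive definite for all $\xi$. Set $\hat\chi_i=\theta\sum_l(\mathcal G^{-1})_{il}\,\hat p_l$. This function is smooth, real, even and compactly supported. It satisfies $\sum_m(\hat\chi_i\hat p_j)(\xi+2\pi m)=\delta_{ij}$, which is Eq. (18).

The factor $\sin^{2N}\pi x$ adds $2\pi N$ to the bandwidth, and $\sigma$ has bandwidth $2\pi$. Both have zero slope at all integers. Hence any potential (6) with bounded coefficients satisfies Theorem 1(i).

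**Convergence of the iteration.** Fix a reference potential with $|v_0|\le\lambda/2$ and a real $E_0$ with $|E_0-\pi\lambda|\le2\lambda$. Let $\Omega_0$ be the disc $|E-E_0|\le2$. A superscript $0$ refers to $v=v_0$. For $v=v_0+V_D$, with coefficients $z=(a_{nj},b_n)$, define $\Phi(z)$ by

$$\Phi_{nj}=\lambda^{2j}\,\partial_E^j\ln\frac{\tau_n^0}{\tau_n}\Big|_{E_0}\quad(0\le j<N),\qquad\Phi_n=\frac{e_n-e_n^0}{B\lambda^{1-N}}.\tag{19}$$

**Lemma 2.** *Fix $R'$, and take first $B$ and then $\lambda$ large. For real data $y$ with $\|y\|_\infty\le R'$, the map $z\mapsto z-\Phi(z)+y$ is a contraction, with factor $1/2$, of the ball $\|z\|_\infty\le2R'$. Its fixed point solves $\Phi(z)=y$ and obeys*

$$|\partial_E^N\ln(\tau_n^0/\tau_n)|\le C\lambda^{-2N}\ln\lambda\quad\text{on }\Omega_0.\tag{20}$$

*Proof.* Condition (11) holds throughout the ball, with $C_0$ independent of $B$. A variation with $\|\delta z\|_\infty\le1$ has the form

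$$\delta v=\lambda\sin^{2N}(\pi x)\,a(x)+B\lambda^{1-N}b(x),$$

where $a$, $b$ and $b'$ are bounded and $b(n)=\delta b_n$. By Eq. (14) and Lemma 1(b,c),

$$\delta\Phi_n=B^{-1}\langle\lambda^Na\sin^{2N}\pi x\rangle_n+\langle b\rangle_n=\delta b_n+O(1/B)+O(\lambda^{-1/2}).$$

The same estimates give $\delta M_{nn}=O(B\lambda^{1/2-N})$ on $\Omega$ and $\delta e_n=O(B\lambda^{1-N})$. The function

$$\delta Z_n=\frac{\delta M_{nn}-Z_n\,\delta e_n}{e_n-E}$$

is analytic, and $|e_n-E|\ge2\lambda$ on the boundary of $\Omega$. The maximum principle gives $\delta\ln Z_n=O(B\lambda^{-N})$. Cauchy's estimate then gives $\lambda^{2j}\partial_E^j\delta\ln Z_n=O(B\lambda^{j-N})$ on $\Omega_0$.

By Lemma 1(a), the contribution of $b$ to $\lambda^{2j}\partial_E^j\delta\ln s_n$ is $O(B\lambda^{j-N}\ln\lambda)$. Thus, for $0\le j\le N$,

$$-\lambda^{2j}\partial_E^j\,\delta\ln\tau_n=\int_n^{n+1}a(x)\sin^{2N}(\pi x)\,\lambda^{2j+1}\partial_E^jG(x,x)\,dx+O(B\lambda^{j-N}\ln\lambda).\tag{21}$$

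For $j<N$, Lemma 1(a) shows that the factor multiplying $a(x)$ is bounded and converges pointwise to $p_j(x-n)$. Dominated convergence and Eq. (18) give $\delta\Phi_{nj}=\delta a_{nj}+o(1)$.

Hence $\|\delta\Phi-\delta z\|_\infty\le1/2$ for large $B$ and $\lambda$. Integrating along segments and using $\Phi(0)=0$ proves the contraction statement. For $j=N$, the integral in Eq. (21) is at most $C\lambda\int W^{-1/2}=O(\ln\lambda)$. Integrating from $z=0$ proves Eq. (20). ∎

**From the recurrence to the band Hamiltonian.** The next lemma uses only Eq. (12), the analyticity of $G$ and $f$ on $\Omega_0$, and the fact that $f$ has finite range with $\|f\|\le C\lambda^{-1/4}$.

**Lemma 3.** *Suppose that on $\Omega_0$*

$$M(E)=D(E)\,[H^\star-g(E)+Q(E)]\,D(E),\tag{22}$$

*where all factors are analytic and real for real $E$, and:*

- *$D$ is diagonal, with $c\le\lambda^{1/4}|D_n|\le C$;*
- *$g$ is scalar, with $g(E_0)=0$, $g'(E_0)=1$ and $g'=1+o(1)$;*
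- *$H^\star$ and $Q$ are symmetric and tridiagonal, with $\|H^\star\|\le CJ=o(1)$ and $\|Q\|\le CJ\lambda^{-2N}|E-E_0|^N\ln\lambda$.*

*Then the spectrum of $H$ in $[E_0-1,E_0+1]$ lies within $O(J)$ of $E_0$. Its spectral subspace has an orthonormal basis that obeys $\|U\|\le C$ and Eq. (5), with $F=g^{-1}$.*

*Proof.* All operator estimates are in the norm (4). The bracket in Eq. (22) is invertible unless $E-E_0=O(J)$, which locates the spectrum. Put

$$\varphi(E)=fD^{-1}=\sum_l\varphi_l(E-E_0)^l,\qquad\|\varphi_l\|\le C.$$

By Eq. (12) and a Neumann series on the circle $|E-E_0|=1$, the spectral projector is

$$P=\frac1{2\pi i}\oint\varphi\,(g-H^\star-Q)^{-1}\varphi^T\,dE=\varphi_0\varphi_0^\dagger+O(J).$$

Since $\Gamma\varphi=D^{-1}$, the same integral gives $\|\Gamma P\|\le C\lambda^{1/4}$. Green's identity gives $M'=-f^Tf$. Differentiating Eq. (22) at $E_0$ therefore yields $\varphi_0^\dagger\varphi_0=1+O(J)$.

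The function $F$ is analytic on the unit disc, so $A=F(H^\star)=E_0+O(J)$. Define

$$T=\sum_l\varphi_l(A-E_0)^l,\qquad X=PT=\varphi_0+O(J).$$

Then $X^\dagger X=1+O(J)$ and $XX^\dagger=P+O(J)$. With $|X|=(X^\dagger X)^{1/2}=1+O(J)$, the operator $U=X|X|^{-1}$ is thus an isometry onto the range of $P$, and $\|U\|\le C$.

Next, expand the identity $(H-E)\varphi=\Gamma^\dagger D(H^\star-g+Q)$ in powers of $E-E_0$. Multiply the $l$th coefficient on the right by $(A-E_0)^l$ and sum over $l$. The contribution of $D(H^\star-g)$ vanishes because $g(A)=H^\star$. What remains is

$$HT-TA=\Gamma^\dagger Y,\qquad Y=\sum_{l\ge N}(DQ)_l\,(A-E_0)^l=O(\lambda^{-1/4}J\eta),$$

where $(DQ)_l$ are Taylor coefficients. Applying $U^\dagger P$ gives $H_{\rm eff}|X|-|X|A=O(J\eta)$. Adding the adjoint of this relation gives

$$(H_{\rm eff}-A)|X|+|X|(H_{\rm eff}-A)=O(J\eta).$$

Since $|X|=1+O(J)$, Eq. (5) follows. ∎

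**Proof of Theorem 1.** Take $v_0=0$. Matching solutions at a site gives $M^0_{nn}=\Delta/s^0$. Hence $e_n^0=E_0$ and $\tau^0=J/q$, where $q(E)=g(E)/(E-E_0)$.

Lemma 1 shows that $\ln(1/J)$ is of order $\lambda$. Equation (17) gives $q=1+O(\ln\lambda/\lambda)$ on any fixed disc about $E_0$, and therefore $g'=1+O(\ln\lambda/\lambda)$. It also gives the stated bounds on $S=(\ln\tau^0)'(E_0)$.

Define two functions that depend on the target but not on $V_D$:

$$q_n(E)=\frac{g(E)-\epsilon_n}{E-F(\epsilon_n)},\qquad u_n(E)=\ln\frac J{J_n}+\frac12\ln\frac{q_nq_{n+1}}{q^2}.$$

Here $q_n$ is the mean of $g'$ over the segment from $F(\epsilon_n)$ to $E$, and $q$ is the mean from $E_0$ to $E$. Consequently $\ln(q_n/q)$ and its first $N$ derivatives are $O(J)$ on $\Omega_0$.

Apply Lemma 2 with

$$y_{nj}=\lambda^{2j}u_n^{(j)}(E_0),\qquad y_n=\frac{F(\epsilon_n)-E_0}{B\lambda^{1-N}}.$$

These data are bounded by $R+1$, because $J$ is exponentially small. This proves (iii), and the bounded coefficients give (i).

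At the fixed point, $e_n=F(\epsilon_n)$. Moreover,

$$r_n:=u_n-\ln(\tau^0/\tau_n)=\ln\big(\tau_n\sqrt{q_nq_{n+1}}/J_n\big)$$

vanishes to order $N$ at $E_0$. Equation (20) and Taylor's theorem give the bound on $r_n$ in Eq. (7). With $D_n=\sqrt{Z_n/q_n}$, Eq. (13) becomes

$$M_{nn}=D_n^2(\epsilon_n-g),\qquad M_{n,n+1}=-D_nD_{n+1}J_ne^{r_n}.$$

This gives Eqs. (7) and (22), so Lemma 3 applies. Finally, at $E=E_0-1$ both $M(E)$ and $H_{\rm Dir}-E$ are positive. The splitting of the form behind Eq. (12) then gives $H\ge E_0-1$, so the band is the lowest one. This proves (ii). ∎

**Proof of Theorem 2.** All constants here are absolute. We may assume that $\delta$ is small and that the onsite energy is zero.

Let $\Delta_L(E)$ be the trace of the transfer matrix over one period. It is entire of order $1/2$, and its zeros $\mu_1<\mu_2<\cdots$ are the eigenvalues at Bloch phase $\pi/2$ [20]. For $\kappa\ge0$, let $E_\kappa$ be the energy at or below the bottom of the spectrum with $\Delta_L(E_\kappa)=2\cosh\kappa L$. It decreases with $\kappa$, and we write $E_{\rm b}$ for its value at $\kappa=0$.

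At $E_\kappa$ there is a solution $\psi_\kappa=e^{\kappa x}u$ with $u$ real and periodic. Multiplying the equation for $u$ by $u$ and integrating over a period gives

$$E_\kappa\ge E_{\rm b}-\kappa^2.\tag{23}$$

We first locate $E_\kappa$. For $\kappa<3$, the overlaps $c_n=\langle w_n,\psi_\kappa\rangle$ converge and obey $H_{\rm eff}c=E_\kappa c$, and $e^{-\kappa n}c_n$ is periodic. They are analytic in $\kappa$ and not all zero at $\kappa=0$. Hence $c\ne0$ except at isolated values of $\kappa$.

For $\kappa\le2$, the matrix $e^{-\kappa n}(H_{\rm eff})_{nm}e^{\kappa m}$ acts on periodic sequences as a circulant matrix plus an error $O(\delta J)$. The circulant is normal, and its eigenvalues lie on the ellipse $-2J\cosh(\kappa+ip)$, $p\in\mathbb R$. So $E_\kappa$ lies within $O(\delta J)$ of this ellipse, and continuity extends this to the exceptional $\kappa$. Since $E_\kappa$ is real and $E_\kappa\le E_{\rm b}=-2J+O(\delta J)$,

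$$E_\kappa=-2J\cosh\kappa+O(\delta J)\qquad(\kappa=1,2).$$

In particular, $J\le E_1-E_2\le5J$, and Eq. (23) forces $J\le1$.

We next bound the influence of the higher bands. By Weyl's inequality, $\mu_1,\dots,\mu_L$ lie within $\delta J$ of the eigenvalues $\mu_j^\star$ of the uniform ring at phase $\pi/2$. The latter satisfy

$$\prod_{j\le L}(\mu_j^\star+2J\cosh\kappa)=2J^L\cosh\kappa L.$$

For $\kappa=1,2$, each factor exceeds $1.08J$. Therefore $\mu_j-E_\kappa\ge J$ and

$$\prod_{j\le L}(\mu_j-E_\kappa)=J^L\Delta_L(E_\kappa)\,e^{O(\delta L)}.\tag{24}$$

Hadamard's factorization theorem gives, for $t\ge0$,

$$\frac1L\ln\frac{\Delta_L(E_1-t)}{\Delta_L(E_1)}=\frac1L\sum_{j\le L}\ln\Big(1+\frac t{\mu_j-E_1}\Big)+\Theta(t),\tag{25}$$

where $\Theta(t)=L^{-1}\sum_{j>L}\ln[1+t/(\mu_j-E_1)]$. At $t=E_1-E_2$, Eq. (24) gives $\Theta\le C\delta$. Since $\Theta$ is concave and $\Theta(0)=0$, it follows that $\Theta(t)\le C\delta t/J$ for all $t\ge5J$.

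On the other hand, Eq. (23) implies $\Delta_L(E_1-\rho^2)\ge e^{\rho L}$ for $\rho>0$. Also $\Delta_L(E_1)\le e^{2L}$. Equation (25) at $t=\rho^2\ge5J$ therefore gives

$$\rho-2\le\ln(1+\rho^2/J)+C\delta\rho^2/J .$$

Choose $\rho=C_1\ln(2+1/J)$, with $C_1$ a large absolute constant. Then $\rho/2\le C\delta\rho^2/J$, which is Eq. (9). ∎

**Proof of Theorem 3.** Take $v_0=-\beta\sin^2(\pi x/2)$, with $0\le\beta\le\lambda/2$. Let $E_0$ and $E_-$ be the values of $e_n^0$ on the even and odd wells, respectively. Equation (14) gives $E_0-E_-=\beta(1+o(1))$. By reflection symmetry, all bonds share one function $\tau^0(E)$.

The continuous function $\beta\mapsto2(E_0-E_-)(\ln\tau^0)'(E_0)$ vanishes at $\beta=0$. By Eq. (17), it exceeds one at $\beta=\lambda/2$. Choose $\beta$ where it equals one. Equation (17) then gives $E_0-E_-\ge c\lambda/\ln\lambda$. Define

$$J=\frac{\tau^0(E_0)^2}{E_0-E_-},\qquad q(E)=\frac{J\,(E-E_-)}{\tau^0(E)^2},\qquad g(E)=(E-E_0)\,q(E).$$

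By Lemma 1, $\ln(1/J)$ is of order $\lambda$. We have $q(E_0)=1$, and the choice of $\beta$ makes $q'(E_0)=0$. Equation (17) gives $q''=O(\ln^2\lambda/\lambda^2)$ on $\Omega_0$. The inverse of $g$ therefore satisfies

$$F(\epsilon)=E_0+\epsilon+O\big(|\epsilon|^3\ln^2\lambda/\lambda^2\big)\qquad(\epsilon\in\mathbb C,\ |\epsilon|\le1).\tag{26}$$

We now factorize the target. Put $\nu=R+3e^R$. The right side of

$$x_m=\nu+\frac{\epsilon_m}J-\frac{(J_{m-1}/J)^2}{x_{m-1}}$$

preserves the set of sequences with values in $[2e^R,\nu+R]$ and has Lipschitz constant at most $1/4$ there. The equation therefore has a solution in that set. Define

$$\alpha_{2m}=\sqrt{x_m},\qquad\alpha_{2m+1}=\frac{J_m}{J\sqrt{x_m}},\qquad(Kc)_m=\alpha_{2m}c_m+\alpha_{2m+1}c_{m+1}.$$

Then $\ln\alpha_n$ is bounded, and $JK^TK$ equals $\nu J+H^\star$ after the sign change $|m\rangle\to(-1)^m|m\rangle$.

Apply Lemma 2 with $N=2$, $y_{n0}=-\ln\alpha_n$ and $y_{n1}=y_n=0$. The well energies are unchanged, and

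$$\tau_n=\alpha_n\tau^0e^{r_n},\qquad r_n=O(\lambda^{-4}|E-E_0|^2\ln\lambda).$$

Let $K(E)$ denote $K$ with each $\alpha_n$ replaced by $\alpha_ne^{r_n(E)}$.

For odd $n$, the element $M_{nn}$ has no zero in $\Omega_0$, so the odd wells can be eliminated. Equation (12) then holds with sampling at the even integers only, after the replacements

$$G\to G+\sum_{n\ \rm odd}\frac{f_nf_n^T}{M_{nn}},\qquad f_{2m}\to f_{2m}-\sum_{n=2m\pm1}f_n\frac{M_{n,2m}}{M_{nn}}.$$

Both are analytic on $\Omega_0$. The correction to $f_{2m}$ has finite range and is exponentially small. The matrix $M$ is replaced by its Schur complement

$$Z^{1/2}\Big[E_0-E+\frac{\tau^0(E)^2}{E-E_-}K(E)^TK(E)\Big]Z^{1/2}=D\,\big[JK(E)^TK(E)-g(E)\big]\,D,$$

where $Z={\rm diag}(Z_{2m})$ and $D=(Z/q)^{1/2}$.

This has the form (22), with target $JK^TK$ and $N=2$. Lemma 3 gives

$$H_{\rm eff}=F(JK^TK)+O(J^3\lambda^{-4}\ln\lambda).$$

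Equation (26) and the sign change $w_m\to(-1)^mw_m$ now give Eq. (10), with $E_c=E_0+\nu J$. ∎
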